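# Rank conditions on cyclic intervals: cores, optimal descriptions and retrieval of positroids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mohammadi and Zaffalon characterized the ranked essential families of positroids and showed how to retrieve a positroid from rank data containing its core. We extend their characterization to every family of closed intervals containing the core, including the core itself, and give a formula for the ranks. For arbitrary rank data we show that retrieval is NP-complete, and we give an algorithm whose exponent is optimal up to a constant factor under the Exponential Time Hypothesis. We prove a min–max formula for the least number of rank conditions that define a positroid variety locally. Finally, we answer their question on the sizes of essential families and cores, and determine the maximum number of facets of a positroid polytope.

## 1. Introduction

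### Conventions

Let $M$ be a matroid of rank $k$ on $[n]=\mathbb Z/n$. An *interval* is a finite, possibly empty, interval $J\subset\mathbb Z$. Its rank $r(J)$ is the rank of its image modulo $n$. It is *proper* if $1\le |J|<n$. We identify proper cyclic intervals with proper intervals modulo translation by $n$. All families of intervals are periodic and are counted modulo $n$.

A proper interval is *closed* if adding either neighbour raises its rank. It is *essential* if, in addition, deleting either endpoint preserves its rank.

Let $S$ be a family of proper intervals with integer labels $\lambda_I$. Define the *excesses* $e_I$ and the function $\delta$ by

$$e_I=|I|-\lambda_I-\sum_{I'\in S,\ I'\subsetneq I}e_{I'},\qquad \delta(J)=|J|-\sum_{I\in S,\ I\subseteq J}e_I .$$

Thus $\delta(I)=\lambda_I$ for $I\in S$. When $S$ is the essential family of a positroid, labelled by rank, its members of positive excess form the *core*. These are the definitions of [MZ], except that we record $k$ separately instead of listing the whole ground set.

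### Previous results

Essential sets of permutations are due to Fulton [Fu]. Eriksson and Linusson [EL1, EL2] characterized them, studied their size and introduced a core. Knutson, Lam and Speyer [KLS] characterized the complete tables of interval ranks of positroids. Essential sets for positroids appear in work of Knutson [K] and Ford [Fo], and the excess recursion also appears in [Fo].

The strongest results we know on such partial rank data are those of Mohammadi and Zaffalon [MZ].

* Their *chess theorem* [MZ, Theorem 4.3] characterizes complete ranked essential families by three axioms, one of them a form of submodularity.
* Their retrieval theorem [MZ, §3.5] reconstructs a positroid from rank conditions, provided that the conditions contain its core. The core is minimal in this sense.
* Connected essential intervals give enough inequalities to define the positroid polytope. Its facets were described by Oh and Xiang [OX], and there are at most $n(n-1)$ of them by [ARW].

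In [MZ, §3.4] they ask what can be said about the sizes of the essential family and the core.

### New results

Our first theorem extends the chess theorem. It needs no submodularity axiom. It applies to the core, which has at most $n$ members, whereas the essential family can have $\lfloor n/2\rfloor^2$.

**Theorem 1.** Let $S$ be a family of proper intervals with labels $0\le\lambda_I<k$. The following are equivalent.

1. There is a positroid $M$ of rank $k$ whose core is contained in $S$ and in which every $I\in S$ is closed of rank $\lambda_I$.
2. The following inequalities hold:
   * **(A1)** $e_I\ge0$ for all $I\in S$;
   * **(A2)** $\delta(J)>\lambda_I$ whenever $I\in S$ and $J\supsetneq I$ is proper;
   * **(A3)** $\delta(J)\ge k$ whenever $n\le|J|<2n$.

In this case $M$ is unique, its core is $\{I\in S:e_I>0\}$, and

$$r(J)=\min\bigl(\{k\}\cup\{\delta(J'):J'\supseteq J,\ |J'|<n\}\bigr).\tag{1}$$

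A proper interval $J$ is closed exactly when $\delta(J)<k$ and $\delta(J')>\delta(J)$ for all proper $J'\supsetneq J$. It is essential exactly when, in addition, each endpoint of $J$ lies in a core interval contained in $J$.

In particular, **$S$ is the ranked core of a positroid if and only if all its excesses are positive and (A2) and (A3) hold.** Ranked essential families are the special case in which $S$ equals the family of essential intervals just described.

Next we drop all hypotheses on the data. The problem RETRIEVAL takes $n$ (in unary), $k$, and any labelled family $S$. It asks for a positroid of rank $k$ with $r(I)=\lambda_I$ for all $I\in S$. Put $\kappa=\min(k,n-k)$.

**Theorem 2.**

(a) In time $\binom nk^2n^{O(1)}\le n^{2\kappa+O(1)}$ one can count the solutions of RETRIEVAL and construct one if any exists.

(b) Deciding whether a solution exists is NP-complete, and W[1]-hard with parameter $k$. Under the Exponential Time Hypothesis (ETH), it cannot be done in time $F(k)\,n^{o(k)}$ for any computable $F$. This holds even if no interval wraps around.

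So, unless P = NP, neither the chess theorem nor the retrieval algorithm has a polynomial-time extension to arbitrary data.

Let $\Pi_M\subseteq\mathrm{Gr}(k,n)$ be the complex positroid variety of $M$. A family $S$ *isolates* $M$ if $\Pi_M$ is an irreducible component of

$$\{V\in\mathrm{Gr}(k,n): r_V(I)\le r_M(I)\text{ for all }I\in S\}.$$

Let $\tau(M)$ be the least size of such a family. Let $f$ be the bounded affine permutation of $M$. Each inversion $a<b$, $f(a)>f(b)$ defines a *window*: the set of cyclic intervals $I$ with

$$[b,f(b)]\subseteq I\subseteq[a+1,f(a)-1].$$

**Theorem 3.** A family isolates $M$ if and only if it meets every window. The number $\tau(M)$ equals the maximum number of pairwise disjoint windows. An isolating family of $\tau(M)$ essential intervals can be found in polynomial time. The core isolates $M$, but for infinitely many $M$ it has at least $2\tau(M)>0$ members.

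The last theorem answers the question of [MZ].

**Theorem 4.**

(a) The maximum number of essential intervals of a rank $k$ positroid on $[n]$ is $\kappa\lfloor n/2\rfloor$.

(b) If $\kappa\ge2$, the maximum number of facets of its polytope is $(\kappa-2)\lfloor n/2\rfloor+2n$.

(c) For $n\ge3$, the maximum core size over all positroids on $[n]$ is $n-2$. This is also the maximum of $\tau$.

(d) For a uniformly random positroid on $[n]$, the expected number of essential intervals is $n^2/30+O(n)$, and the expected core size is

$$n-\tfrac32\sqrt{\pi n/2}+o(\sqrt n).$$

## 2. Preliminaries

We use the following standard facts. For (F1)–(F3) see [P] and [KLS, §§3, 5]. For (F4) see [ARW].

**(F1)** A periodic integer function $r$ on intervals comes from a rank $k$ positroid, necessarily unique, if and only if:

* $r(\emptyset)=0$, and $r(J)=k$ for $|J|\ge n$;
* enlarging an interval by one element raises $r$ by $0$ or $1$;
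* $r[i,j]+r[i+1,j-1]\le r[i,j-1]+r[i+1,j]$ for $i<j$.

In particular, every matroid on $[n]$ has the same interval ranks as some positroid.

**(F2)** Positroids on $[n]$ correspond to bijections $f:\mathbb Z\to\mathbb Z$ with $f(a+n)=f(a)+n$ and $a\le f(a)\le a+n$. The correspondence is given by $r[i,j]=\#\{a\in[i,j]:f(a)>j\}$.

**(F3)** The locus in $\mathrm{Gr}(k,n)$ with the same interval ranks as a positroid $M$ is nonempty and irreducible. Its closure $\Pi_M$ is the locus where all interval ranks are at most those of $M$.

**(F4)** Duals of positroids are positroids. The polytope of $M$ is defined by $x\ge0$, $x([n])=k$, and $x(J)\le r(J)$ for proper $J$. Here $x(J)=\sum_{j\in J}x_j$.

Call $[a,f(a)]$ an *arc* and $[a+1,f(a)-1]$ its *interior*. An arc *encloses* a nonempty interval $J$ if its interior contains $J$. Let $\nu(J)$ be the number of arcs contained in $J$, and let $U(J)$ be the set of arcs enclosing $J$. By (F2),

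$$r(J)=|J|-\nu(J)=k-|U(J)|.\tag{2}$$

For nonempty $J$ with $r(J)<k$, let $\operatorname{cl}J$ be the intersection of the interiors of the arcs in $U(J)$. Let $\varepsilon_I$ be the number of arcs of rank less than $k$ whose closure is $I$.

**Lemma 5.** The interval $\operatorname{cl}J$ is the smallest closed interval containing $J$, and it has rank $r(J)$. The function $\varepsilon$ is supported on essential intervals. For every interval $J$,

$$\sum_{I\subseteq J}\varepsilon_I\le |J|-r(J),\quad\text{with equality if $J$ is closed.}\tag{3}$$

Consequently the core is the set of closures of the arcs of rank less than $k$.

*Proof.* We have $U(\operatorname{cl}J)=U(J)$, and adding a neighbour to $\operatorname{cl}J$ loses an enclosing arc. By (2), $\operatorname{cl}J$ is closed of rank $r(J)$. If $K\supseteq J$ is closed, then $K=\operatorname{cl}K$ and $U(K)\subseteq U(J)$. Hence $\operatorname{cl}J\subseteq K$.

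Delete an endpoint from the closure of an arc. Either the result still contains the arc, or $\nu$ drops. In both cases the rank is unchanged, so the closure is essential.

The left side of (3) counts arcs whose closure lies in $J$. These arcs lie in $J$, and if $J$ is closed they are all the arcs in $J$. This proves (3). It also shows that $\varepsilon$ satisfies the excess recursion on the essential family, which gives the last claim. ∎

We will use two *moves* on proper intervals: delete an endpoint if that lowers the rank, or add a neighbour if that preserves the rank. Each move raises $|J|-2r(J)$ by one. Repeated moves therefore end at an essential interval, the empty interval, or an interval of length $n$. By (2), a move loses no contained arc and no enclosing arc.

## 3. Proof of Theorem 1

The criterion is an interval analogue of Mason's $\alpha$-criterion for strict gammoids [Ma].

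**Necessity.** Suppose $M$ is as in statement 1. Since $S$ consists of closed intervals and contains the support of $\varepsilon$, (3) gives $e=\varepsilon$. Hence $\delta(J)\ge r(J)$, with equality for closed $J$. Conditions (A1)–(A3) follow.

Every term on the right of (1) is at least $r(J)$. If $J$ is nonempty and $r(J)<k$, the term with $J'=\operatorname{cl}J$ equals $r(J)$. This proves (1), and with it the uniqueness of $M$.

**Sufficiency.** Assume (A1)–(A3), and let $\rho(J)$ be the right side of (1). We check (F1).

A proper interval $J$ either contains no member of $S$, so that $\delta(J)=|J|$, or has $\delta(J)\ge\lambda_I\ge0$ for some $I\in S$. Thus $\rho(\emptyset)=0$. Clearly $\rho$ is periodic and monotone, and equals $k$ on intervals of length at least $n$. By (A3),

$$\rho(J)\le\delta(J')\qquad\text{whenever }J\subseteq J'\text{ and }|J'|<2n.\tag{4}$$

Suppose $J\cup\{x\}$ is an interval. If $\rho(J)=k$, then $\rho(J\cup\{x\})=k$. Otherwise choose $J'$ attaining the minimum for $J$, with $J'=\emptyset$ if $J=\emptyset$. By (4) and (A1),

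$$\rho(J\cup\{x\})\le\delta(J'\cup\{x\})\le\delta(J')+1=\rho(J)+1.$$

The last inequality in (F1) follows from monotonicity if $\rho[i,j-1]$ or $\rho[i+1,j]$ equals $k$. Otherwise choose minimizers $A\supseteq[i,j-1]$ and $B\supseteq[i+1,j]$. Their union is an interval of length less than $2n$. For each $I$, the indicator of $I\subseteq J$ is a supermodular function of $J$. So (A1) and (4) give

$$\delta(A)+\delta(B)\ge\delta(A\cup B)+\delta(A\cap B)\ge\rho[i,j]+\rho[i+1,j-1].$$

Thus $\rho$ is the interval rank function of a positroid $M$ of rank $k$. By (A2) and $\lambda_I<k$, every $I\in S$ is closed of rank $\lambda_I$.

Let $J$ be any closed interval of $M$. Then $\rho(J)<k$, and a minimizer $J'\supseteq J$ satisfies $\rho(J')\le\delta(J')=\rho(J)$. Hence $J'=J$, and (3) gives

$$\sum_{I\subseteq J}e_I=|J|-\rho(J)=\sum_{I\subseteq J}\varepsilon_I ,$$

where $e$ is extended by zero outside $S$. Both $e$ and $\varepsilon$ are supported on closed intervals, so induction on $|J|$ gives $e=\varepsilon$. The core is therefore $\{I\in S:e_I>0\}$.

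**Closed and essential intervals.** The description of closed intervals follows from (1) and the equality $\delta=r$ on closed intervals.

Let $J$ be essential. By (2), each endpoint of $J$ lies in an arc contained in $J$. The closure of that arc is a core interval contained in $J$.

Conversely, suppose an endpoint $x$ of $J$ lies in a core interval $I\subseteq J$. Then $x$ is an endpoint of the essential interval $I$, so it is spanned by $I\setminus\{x\}$. Deleting $x$ from $J$ therefore preserves the rank. ∎

## 4. Proof of Theorem 2

### The algorithm

We use the juggling states of [KLS]. Put $A_j=\{a\le j:f(a)>j\}$. Then

$$A_j\subseteq[j-n+1,j],\qquad |A_j|=k,\qquad A_j\subseteq A_{j-1}\cup\{j\},\qquad A_{j+n}=A_j+n.$$

Conversely, every such sequence comes from exactly one $f$: the value $f^{-1}(j)$ is the unique element of $(A_{j-1}\cup\{j\})\setminus A_j$.

Since $r[i,j]=|A_j\cap[i,j]|$, each rank condition restricts just one of $A_1,\dots,A_n$. For each of the $\binom nk$ choices of $A_0$, the solutions are the paths from $A_0$ to $A_0+n$ in a layered graph. Each layer has at most $\binom nk$ vertices, and out-degrees are at most $k+1$. Dynamic programming proves (a).

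### The reduction

The permutation $f$ certifies membership in NP. For hardness we reduce from finding a clique of size $h\ge2$ in a graph on $[N]$, where $N\ge2$. That problem is NP-complete and W[1]-hard, and under ETH it has no $F(h)N^{o(h)}$ algorithm [CHKX].

Call $(s,p;t,q)$ *forbidden* if $1\le s<t\le h$ and the vertices $p,q$ are equal or nonadjacent. A clique is given by a vector $x\in[N]^h$ such that no forbidden tuple has $x_s=p$ and $x_t=q$. Number the forbidden tuples $1,\dots,L$. Then $2\le L\le h^2N^2$.

The ground set is a concatenation of *rounds* $0,\dots,L$, each made of *blocks*. Round $0$ is $X_1^0\cdots X_h^0$. Round $\ell\ge1$, with forbidden tuple $(s,p;t,q)$, is

$$G\ \ z\ \ X_1^\ell\cdots X_s^\ell\ \ Z\ \ X_{s+1}^\ell\cdots X_h^\ell .$$

Each $X$-block has $N$ elements. Each round $\ell\ge1$ has its own blocks $G=g_1\cdots g_5$, $z$ and $Z$, of sizes $5$, $1$ and $3$. We write $X_{\le y}$ for the first $y$ elements of a block $X$, and similarly $X_{<y}$ and $X_{>y}$. Set $k=3h+5$. The size $n$ is polynomial in $h$ and $N$.

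A word in letters and blanks defines a matroid, in which the rank of a set of positions is the number of distinct letters in it. A *model word* is built from any $x\in[N]^h$ and, in each round $\ell\ge1$, any two distinct indices $\alpha,\beta\in[5]$:

* $X_c^\ell$ has the letter $\xi_{c,\,\ell\bmod3}$ in position $x_c$ and is otherwise blank;
* $G$ reads $\gamma_1\cdots\gamma_5$, and $z$ reads $\gamma_\alpha$;
* $Z$ contains the three letters $\gamma_i$ with $i\ne\alpha,\beta$.

A union of consecutive blocks has the same rank in all model words. This is clear for the $\xi$-letters. If the union contains a $G$-block, it has five $\gamma$-letters. Otherwise it lies within one round, where $z$ contributes one letter and $Z$ three others.

We impose the following conditions, none of which wraps around.

**(R1)** Every union of consecutive blocks has its rank in the model words. In particular, the ground set has rank $k$.

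**(R2)** Let $A=X_c^\ell$ and $B=X_c^{\ell'}$ with $\ell'-\ell\in\{1,2\}$. Let $C$ be the interval between them, whose rank is fixed by (R1). For $1\le y<N$, require

$$r(A_{>y}\cup C\cup B_{\le y})=r(C)+1.$$

**(R3)** In round $\ell\ge1$, put $P=X_s^\ell$ and $Q=X_t^\ell$. For $i=3,4$, let $D_i$ run from $g_i$ to just before $P$, and let $D_i'$ run from $g_i$ to just before $Q$. Require

$$\begin{aligned}r(D_3\cup P_{\le p})&=s+3,& r(D_4\cup P_{<p})&=s+2,\\ r(D_3'\cup Q_{<q})&=t+4,& r(D_4'\cup Q_{\le q})&=t+4.\end{aligned}$$

**A clique gives a solution.** Every model word satisfies (R1). It also satisfies (R2): the letters of $A$ and $B$ are distinct and absent from $C$, and exactly one of them occurs in $A_{>y}\cup B_{\le y}$.

Counting letters turns (R3) into

$$\begin{aligned}\mathbf 1(\alpha<3)+\mathbf 1(x_s\le p)&=1,&\mathbf 1(\alpha\le3)+\mathbf 1(x_s<p)&=1,\\ \mathbf 1(\beta\ge3)+\mathbf 1(x_t<q)&=1,&\mathbf 1(\beta>3)+\mathbf 1(x_t\le q)&=1.\end{aligned}$$

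Take $\alpha=1,3,5$ according as $x_s>p$, $x_s=p$, $x_s<p$. Take $\beta=4,3,2$ according as $x_t>q$, $x_t=q$, $x_t<q$. The four equations hold. If $x$ is a clique, then $\alpha\ne\beta$ in every round, so we obtain a model word. By (F1), some positroid has the same interval ranks.

**A solution gives a clique.** Consider any matroid satisfying (R1)–(R3). Each $X$-block has rank one. Let $u(X)$ and $v(X)$ be the positions of its first and last nonloops.

In (R2), condition (R1) gives $r(A\cup C\cup B)=r(C)+2$. Hence (R2) says that

$$\mathbf 1(v(A)>y)+\mathbf 1(u(B)\le y)=1\qquad(1\le y<N),$$

that is, $v(A)=u(B)$. For $1\le\ell<L$ we get $u(X_c^\ell)=v(X_c^{\ell-1})=u(X_c^{\ell+1})$. Thus $x_c=u(X_c^\ell)$ does not depend on $\ell\ge1$.

Suppose some round has $x_s=p$ and $x_t=q$. By (R1), neither $P$ nor $Q$ is spanned by the part of that round preceding it. So (R3) gives

$$r(D_3)=r(D_4)=s+2,\qquad r(D_3')=t+4,\qquad r(D_4')=t+3.$$

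Then $g_3$ is spanned by $D_4$ but not by $D_4'\supseteq D_4$, a contradiction. Hence $x$ is a clique.

The reduction runs in polynomial time and has $k=3h+5$. All assertions of (b) follow. ∎

The hardness also holds in Fulton's original setting.

**Corollary 6.** It is NP-complete to decide whether there is a permutation matrix with prescribed values for a given set of its south-west corner sums.

*Proof.* Take an instance constructed above, including the condition on $[1,n]$. Ask for a $2n\times2n$ permutation matrix, and index its south-west block by $[n]\times[n]$. Let $c(i,j)$ count the ones $(a,b)$ of this block with $a\ge i$ and $b\le j$. Prescribe $c(i,i-1)=0$ for $2\le i\le n$, and $c(i,j)=j-i+1-\lambda_{[i,j]}$ for each rank condition.

Given a positroid solution, its arcs inside $[1,n]$ form a suitable block by (2). Every $n\times n$ partial permutation matrix extends to a $2n\times2n$ permutation matrix.

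Conversely, a suitable block is upper triangular. It therefore partitions $[n]$ into fixed points and increasing chains. Make the fixed points blank and give each chain its own letter. Then $[i,j]$ contains $j-i+1-c(i,j)$ distinct letters, and (F1) gives a positroid solution. ∎

## 5. Proof of Theorem 3

By (F3), $S$ fails to isolate $M$ exactly when some rank $k$ positroid $M'\ne M$ has $r_{M'}\ge r_M$ on all intervals, with equality on $S$.

**Isolation and windows.** Suppose $S$ misses the window of an inversion $a<b$. We have $a<b\le f(b)<f(a)\le a+n$. Exchanging the values at $a$ and $b$ periodically therefore gives another bounded affine permutation. By (2), this raises the rank on the intervals of the window and changes no other interval rank. So $S$ does not isolate $M$.

Conversely, suppose $D=r_{M'}-r_M=\nu_M-\nu_{M'}$ is nonnegative and not identically zero. We find a window on which $D>0$.

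Choose an inclusion-minimal interval $[b,y]$ with $D[b,y]>0$. By inclusion–exclusion, it is an arc of $M$. Choose a maximal rectangle

$$\{[i,j]:a<i\le b,\ y\le j<y'\}\qquad(a<b,\ y<y')$$

on which $D>0$. One exists because $D$ vanishes on long intervals. By maximality there are $j_0\in[y,y'-1]$ and $i_0\in[a+1,b]$ with $D[a,j_0]=D[i_0,y']=0$.

The number of arcs starting in $[a,i_0-1]$ and ending in $[j_0+1,y']$ is

$$\nu[a,y']-\nu[a,j_0]-\nu[i_0,y']+\nu[i_0,j_0].$$

Its value for $M$ exceeds its value for $M'$ by $D[a,y']+D[i_0,j_0]>0$. So $M$ has such an arc. That arc encloses $[b,y]$, and the resulting window lies in the rectangle. Thus a family meeting every window isolates $M$.

**The min–max formula.** We use the following theorem.

> **Frank–Jordán theorem [FJ].** Let $\mathcal F$ be a family of nonempty products $X\times Y$ in a product of two finite sets. Suppose that whenever two members $X\times Y$ and $X'\times Y'$ intersect, both $(X\cap X')\times(Y\cup Y')$ and $(X\cup X')\times(Y\cap Y')$ belong to $\mathcal F$. Then the minimum number of points meeting all members equals the maximum number of pairwise disjoint members.

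We adapt to the cyclic setting the uncrossing of minimal rectangles that Soto and Telha [ST] use in the plane.

A window is given by an arc $J=[j_1,j_2]$ inside an interior $H=[h_1,h_2]$. In terms of endpoints it is the product $X\times Y=[h_1,j_1]\times[j_2,h_2]$, reduced modulo $n$. Call it *tight* if $J$ is its only arc and $H$ is its only interior. Every window contains a tight one, so we may restrict to tight windows.

Suppose tight windows $(J,H)$ and $(J',H')$ share an interval $I$. Choose lifts with $J,J'\subseteq I\subseteq H,H'$. Each of $X\cup X'$ and $Y\cup Y'$ lies in $H$ or in $H'$. Reduction modulo $n$ is therefore injective on these sets, and we may compute in $\mathbb Z$.

By tightness, neither of $J,J'$ strictly contains the other, and the same holds for $H,H'$. We may assume $j_1\le j_1'$ and $j_2\le j_2'$. There are two cases.

* If $h_1'\le h_1$ and $h_2'\le h_2$, then $X\subseteq X'$ and $Y'\subseteq Y$. The two new products are the original ones.
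* If $h_1\le h_1'$ and $h_2\le h_2'$, the new products are the windows $(J,H')$ and $(J',H)$. They lie in the union of the original windows. So they contain no arcs other than $J,J'$ and no interiors other than $H,H'$. Since neither pair is strictly nested, both new windows are tight.

The Frank–Jordán theorem now gives the formula for $\tau(M)$.

**Computation.** There are $O(n^2)$ windows. By the min–max equality and weak linear programming duality, $\tau(M)$ is the value of the fractional covering program.

The members of $\mathcal F$ that avoid a given point again satisfy the Frank–Jordán hypothesis, because the new products lie in the union of the old ones. So we can use linear programming to find an interval whose selection lowers the remaining optimum by one, and then repeat.

The moves of Section 2 keep an interval in every window containing it. They turn the selected intervals into essential ones.

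**The core.** The window $(J,H)$ contains the core interval $\operatorname{cl}J$. Hence the core isolates $M$.

For $m\ge2$, take $n=3m$. Make the multiples of $3$ coloops, and let all other elements form one parallel class. The arcs are $[3c,3c+n]$, $[3c+1,3c+2]$ and $[3c+2,3c+4]$. The core consists of the $2m$ intervals $[3c+1,3c+2]$ and $[3c+1,3c+5]$. The $m$ complements of single coloops meet every window, so $0<\tau(M)\le m$. ∎

## 6. Proof of Theorem 4

Put $m=\lfloor n/2\rfloor$. The formula $r_{M^*}([n]\setminus I)=n-|I|+r_M(I)-k$ shows that complementation matches the essential intervals of $M$ with those of $M^*$. The two polytopes are related by $x\mapsto\mathbf 1-x$. So in (a) and (b) we may assume $k=\kappa\le m$.

### (a) Essential intervals

Distinct closed intervals of the same rank have distinct left endpoints.

Suppose $[i,j]$ and $[i+1,j']$ are essential of the same rank. Then $[i+1,j]$ also has that rank, so $j\le j'$. Hence $[i+1,j']$ spans $i$, contradicting closedness.

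The left endpoints in each rank are thus pairwise nonadjacent on the cycle. Each of the ranks $0,\dots,k-1$ contributes at most $m$ intervals.

For equality, start with the uniform matroid $U_{k,m}$. Insert $n-m$ loops, at least one in each cyclic gap. For each $0\le r<k$, there are $m$ intervals that contain exactly $r$ nonloops and whose two neighbours are nonloops. All of them are essential.

### (b) Facets

Given $0\le x\le1$, the inequality $x(J)\le r(J)$ follows from the inequality for an interval obtained from $J$ by a move. So by (F4), the polytope is defined by $x([n])=k$, the bounds $0\le x\le1$, and the essential inequalities, as in [MZ].

The upper bounds and the essential inequalities of ranks $0$ and $1$ can be replaced by equations $x_i=0$ for loops and inequalities $x(P)\le1$ for parallel classes $P$. There are at most $n$ parallel classes. By the bound for each rank in (a), at most $2n+(k-2)m$ inequalities remain.

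For $k=2$, the polytope of $U_{2,n}$ attains this bound. Let $k\ge3$. We use a variant of the whirl.

Choose $m$ elements, called *vertices*, with all cyclic distances between consecutive vertices equal to $2$, except for one distance $3$ if $n$ is odd. Let $S$ consist of the $m$ intervals from one vertex to the next, each labelled $2$. We regard them as the *edges* of an $m$-cycle.

The excess of an edge is its number of nonvertices. So $\delta(J)$ counts the vertices in $J$ together with those nonvertices in $J$ whose edge is not contained in $J$. Conditions (A1)–(A3) follow, using $m\ge k$.

Theorem 1 gives a positroid whose essential intervals are the paths with $r$ vertices, for $2\le r\le k-1$. Such a path has rank $r$. The polytope is therefore defined by $(k-2)m$ path inequalities and $2n$ bounds.

The constant vector $k/n$ satisfies all of them strictly. Indeed, a path with $r$ vertices has $2r-1$ elements if $n$ is even. It has at most $2r$ elements if $n$ is odd, and then $k/n<1/2$. It now suffices to give, for each inequality, a vector of sum $k$ that violates only that inequality.

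In the table, weight on an edge is placed on one of its nonvertices. Unlisted coordinates are zero.

| Inequality | Vector violating it |
|---|---|
| Path $F$ with $r$ vertices | $1$ on both ends of $F$, on each edge of $F$, and on $k-r-1$ edges disjoint from $F$ |
| $x_v\le1$, $v$ a vertex | $2$ on $v$, and $1$ on $k-2$ edges not incident with $v$ |
| $x_w\le1$, $w$ a nonvertex | $2$ on $w$, and $1$ on $k-2$ other edges |
| $x_v\ge0$, $v$ a vertex | $-1$ on $v$, and $1$ on one other vertex and on $k$ edges |
| $x_w\ge0$, $w$ a nonvertex | $-1$ on $w$, and $1$ on both ends of its edge and on $k-1$ other edges |

The required edges exist because $k\le m$. Clearly no other bound is violated.

Consider a path with $r'$ vertices, where $2\le r'<m$, other than $F$ in the first row. It has $r'-1$ edges. In the third and fourth rows its weight is clearly at most $r'$. In the other rows, either its vertices carry weight at most $1$, or they carry weight $2$ and one of its edges carries weight at most $0$. So its inequality holds, and all $(k-2)m+2n$ inequalities define distinct facets.

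### (c) The largest core

By Lemma 5, the core has at most as many members as there are enclosed arcs modulo $n$. So the bound $n-2$ holds if at least two arcs modulo $n$ are unenclosed.

Otherwise there is exactly one unenclosed arc $[a,f(a)]$ modulo $n$, and its translates enclose all other arcs. No translate encloses the arc starting at $f(a)$, since that would require $f(a)>a+n$. Hence $f(a)\equiv a\pmod n$. Since some arc is enclosed, $f(a)=a+n$.

Now $f$ permutes $[a+1,a+n-1]$, and $f(x)\ge x$ forces it to fix this interval pointwise. The core is this one interval, and $1\le n-2$.

For sharpness, take the arcs

$$[-i,i]\quad(1\le i\le m),\qquad [i,n-i]\quad(0\le i<n/2)$$

and their translates. Their left endpoints form a complete residue system, and so do their right endpoints. They therefore define a bounded affine permutation.

In each of the two chains, every arc except the longest is the interior of the next longer one, so it forms a window by itself. These $n-2$ windows are disjoint. By Theorem 3, $n-2\le\tau(M)\le|\mathrm{core}(M)|$.

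### (d) Averages

**Reduction to permutations.** Loopless positroids correspond to permutations of $\mathbb Z/n$, by choosing $f(a)\in[a+1,a+n]$. There are thus $n!/\ell!$ positroids with exactly $\ell$ loops, and the probability of having $\ell$ loops is at most $1/\ell!$.

Deleting a loop changes the number of essential intervals by $O(n)$, since only intervals with a boundary next to that loop are affected. By Lemma 5, the core size is the number of distinct nonempty sets $U(J)$ modulo $n$, where $J$ ranges over arcs. A loop encloses nothing, so deleting it changes this number by at most one.

It therefore suffices to treat a uniformly random permutation.

**Essential intervals.** By (2), $[i,j]$ is essential exactly when

$$f(i)\le j<f(i-1)\quad\text{and}\quad f^{-1}(j+1)<i\le f^{-1}(j).$$

The residues of these four values are within total variation distance $O(1/n)$ of four independent uniform residues. With $t=(j-i+1)/n$, the probability is $t^2(1-t)^2+O(1/n)$. Summing over all proper intervals gives

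$$n^2\int_0^1t^2(1-t)^2\,dt+O(n)=n^2/30+O(n).$$

**The core.** Group the arcs into classes according to their sets $U$. Arcs in one class are never nested. Call $a<b$ *twins* if they start consecutive arcs of one class. Classes with $U\ne\emptyset$ are finite, while the class with $U=\emptyset$ is periodic. Hence $n-|\mathrm{core}|$ is the number of twin pairs modulo $n$.

The pair $a<b$ consists of twins exactly when $f(a)<f(b)$ and

$$f(x)<f(a)\ \text{ for }a<x<b,\qquad f^{-1}(y)>b\ \text{ for }f(a)<y<f(b).\tag{5}$$

Indeed, equality of the two sets $U$ says that no $x\in(a,b)$ has $f(x)>f(b)$, and no $y\in(f(a),f(b))$ has $f^{-1}(y)<a$. Given this equality, the first $x\in(a,b)$ with $f(a)<f(x)<f(b)$, if there is one, starts an arc of the same class.

Put $p=b-a$, $q=f(b)-f(a)$, $s=p+q$ and $d=f(a)-b$. Since there are no loops, (5) gives $d\ge0$, with $d=0$ only if $p=q=1$. We count two kinds of twins.

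*Twins with $f(b)-a\le n$.* Fix $a,p,q,d$, with $d\le n-s$. Choose $f(x)$ for $x=b-1,\dots,a+1$, and then $f^{-1}(y)$ for $y=f(a)+1,\dots,f(b)-1$. By (5), each step has exactly $d$ choices. In all, $s$ values of the permutation are prescribed, with no coincidences modulo $n$.

There are $n$ choices of $a$ and $s-1$ choices of $(p,q)$. With $0^0=1$, the expected number of these twins is

$$\sum_{s=2}^n\frac{(s-1)\sum_{d=0}^{n-s}d^{\,s-2}}{(n-1)(n-2)\cdots(n-s+1)}.$$

The numerator lies between $(n-s)^{s-1}$ and $(n-s+1)^{s-1}$. Hence the summand is $O(e^{-s^2/2n})$ uniformly, and it is $(1+o(1))e^{-s^2/2n}$ for $s=O(\sqrt n)$. By dominated convergence, the sum is asymptotic to

$$\sqrt n\int_0^\infty e^{-t^2/2}\,dt=\sqrt{\pi n/2}.$$

*Twins with $f(b)-a>n$.* No arc can enclose both arcs, so both sets $U$ are empty. The twin condition becomes: no $x\le b$ other than $a$ and $b$ has $f(x)\ge f(a)$.

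Fix $b$ and $w=n-d\in[1,n-1]$. There are $\binom{w+1}2$ choices of the two elements $a+n<f(b)$ of $[f(a),b+n]$. Each of the other $w-1$ elements $x\in[f(a)-n,b]$ must satisfy $f(x)\notin[f(a),x+n]$.

Assign these values in decreasing order of $x$, and write $x+n=f(a)+u$. Then $u+1$ residues are forbidden. The earlier assignments use $w-1-u$ or $w-2-u$ further residues, and $f(b)$ uses at most one more. So each step has between $n-w-1$ and $n-w+1$ choices.

The probability of the configuration is the product of these $w-1$ numbers, divided by $n(n-1)\cdots(n-w)$. It is $O(n^{-2}e^{-w^2/2n})$ uniformly, and it is $(1+o(1))n^{-2}e^{-w^2/2n}$ for $w=O(\sqrt n)$. The expected number of these twins is therefore asymptotic to

$$\frac1n\sum_{w\ge1}\binom{w+1}2e^{-w^2/2n}\sim\frac{\sqrt n}2\int_0^\infty t^2e^{-t^2/2}\,dt=\tfrac12\sqrt{\pi n/2}.$$

Adding the two contributions proves (d). ∎

## References

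[ARW] F. Ardila, F. Rincón, L. Williams, *Positroids and non-crossing partitions*, Trans. Amer. Math. Soc. 368 (2016).

[CHKX] J. Chen, X. Huang, I. Kanj, G. Xia, *Strong computational lower bounds via parameterized complexity*, J. Comput. System Sci. 72 (2006).

[EL1] K. Eriksson, S. Linusson, *The size of Fulton's essential set*, Electron. J. Combin. 2 (1995), R6.

[EL2] K. Eriksson, S. Linusson, *Combinatorics of Fulton's essential set*, Duke Math. J. 85 (1996).

[FJ] A. Frank, T. Jordán, *Minimal edge-coverings of pairs of sets*, J. Combin. Theory Ser. B 65 (1995).

[Fo] N. Ford, *The expected codimension of a matroid variety*, arXiv:1309.0460.

[Fu] W. Fulton, *Flags, Schubert polynomials, degeneracy loci, and determinantal formulas*, Duke Math. J. 65 (1992).

[K] A. Knutson, *Puzzles, positroid varieties, and equivariant K-theory of Grassmannians*, arXiv:1008.4302.

[KLS] A. Knutson, T. Lam, D. Speyer, *Positroid varieties: juggling and geometry*, Compos. Math. 149 (2013).

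[Ma] J. H. Mason, *On a class of matroids arising from paths in graphs*, Proc. London Math. Soc. (3) 25 (1972).

[MZ] F. Mohammadi, F. Zaffalon, *Combinatorics of essential sets for positroids*, arXiv:2403.09453.

[OX] S. Oh, D. Xiang, *The facets of the matroid polytope and the independent set polytope of a positroid*, arXiv:1701.08483.

[P] A. Postnikov, *Total positivity, Grassmannians, and networks*, arXiv:math/0609764.

[ST] J. A. Soto, C. Telha, *Independent sets and hitting sets of bicolored rectangular families*, arXiv:1411.2311.
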